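\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newcommand{\IH}{\mathscr{H}}
\newcommand{\ID}{\mathscr{D}}
\newcommand{\IV}{\mathscr{V}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\Id}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\pa}{/\!/}
\newcommand{\dom}{\mathsf{D}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{On the Feynman-Kac formula for generalized Schr\"odinger semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of G\"uneysu's covariant Feynman-Kac formula, on an arbitrary Riemannian manifold and for matrix potentials with a locally integrable positive part and a Kato negative part. It\^o's formula is applied only to smooth sections with compact support. An explicit potential, which vanishes on a prescribed compact set, turns these sections into an operator core. A single variational limit then removes this potential and restores the singularities of the given one. The proof needs no prior formula for smooth or scalar potentials, no boundary regularity and no Kato inequality, and it also yields the form bound that defines the operator. We add a short proof of the smoothing properties of the semigroup.
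\end{abstract}

\section{Setting and notation}\label{setting}

Let $M$ be a connected Riemannian manifold without boundary. No completeness of any kind is assumed. Integrals over $M$ refer to the volume measure. We fix relatively compact open sets $O_n\nearrow M$. The minimal heat kernel $p_t(x,y)$ of $\Delta/2$ is positive, continuous and symmetric, and the semigroup $P_tg(x):=\int p_t(x,y)g(y)\,\Id y$ satisfies $P_t1\leq 1$. In particular,
\begin{equation}\label{mass}
\int P_tg\leq\int g\qquad\text{for } g\geq 0 .
\end{equation}

Let $E\to M$ be a smooth Hermitian vector bundle of finite rank with a Hermitian connection $\nabla$. We write $(\cdot,\cdot)$ for the scalar products of the fibers and $|\cdot|$ for their norms and operator norms. Put
\[
\IH:=\Gamma_{\mathsf L^2}(M,E),\qquad \ID:=\Gamma_{\mathsf C^\infty_0}(M,E),\qquad L:=\tfrac12\nabla^*\nabla ,
\]
and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\IH$. Let $Q_0$ be the closure of the form $\frac12\int|\nabla\phi|^2$ on $\ID$. A \emph{potential} is a Borel section $S$ of $\mathrm{End}(E)$ with Hermitian values. Real functions count as potentials. We set
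\[
Q_S(\psi):=Q_0(\psi)+\int(S\psi,\psi),\qquad
\dom(Q_S):=\{\psi\in\dom(Q_0):(S\psi,\psi)\in\mathsf L^1(M)\},
\]
and $Q_S:=+\infty$ elsewhere in $\IH$. When this is a densely defined, closed and semibounded form, $H(S)$ denotes its self-adjoint operator. Appendix \ref{hilbert} lists the textbook facts on forms and operators that we need.

Our probabilistic setting is that of \cite{source}; see \cite{El,Hsu} for the constructions. Take smooth vector fields with $\sum_{j=1}^lA_j^2=\Delta$ and a Brownian motion $W$ in $\mathbb R^l$. The maximal solution $B=B(x)$ of the Stratonovich equation $\Id B=\sum_jA_j(B)\circ\Id W^j$, $B_0=x$, is a Markov process with transition density $p_t$. If its lifetime $\zeta$ is finite, then $B_t$ tends to the point at infinity of $M$ as $t\nearrow\zeta$. We suppress $x$ in the notation, and \emph{every expression containing $B_t$ is read as $0$ for $t\geq\zeta$}. Thus $\IE[g(B_t)]=P_tg(x)$. Since $B$ spends no time in a given null set, the choice of Borel representatives does not matter.

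The horizontal lift $U$ of $B$ to the unitary frame bundle of $E$ is a diffusion with the same lifetime. It defines the unitary parallel transport $\pa_t:=U_tU_0^{-1}:E_x\to E_{B_t}$. For $\phi\in\ID$, It\^o's formula on the frame bundle reads
\begin{equation}\label{ito}
\Id\big(\pa_t^{-1}\phi(B_t)\big)=\sum_j\pa_t^{-1}(\nabla_{A_j}\phi)(B_t)\,\Id W^j_t-\pa_t^{-1}(L\phi)(B_t)\,\Id t .
\end{equation}

\section{Main results}

\begin{Definition}
The \emph{Kato class} $\mathcal K(M)$ consists of the Borel functions $w$ for which $\sup_x\int_0^tP_s|w|(x)\,\Id s\to0$ as $t\searrow0$. We write $w\in\mathcal K_\loc(M)$ when $1_Kw\in\mathcal K(M)$ for each compact $K$.
\end{Definition}

Let $S$ be a potential and let $x$ be a starting point such that
\begin{equation}\label{finite}
\text{almost surely,}\quad\int_0^t|S|(B_s)\,\Id s<\infty\quad\text{for all }t<\zeta .
\end{equation}
Then, path by path, the linear equation
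\begin{equation}\label{ode}
\frac{\Id}{\Id t}\IV^S_t=-\IV^S_t\,\pa_t^{-1}S(B_t)\pa_t,\qquad\IV^S_0=\mathbf 1,
\end{equation}
has exactly one locally absolutely continuous solution $[0,\zeta)\to\mathrm{End}(E_x)$, given by its Dyson series. Wherever the expectation converges absolutely, put\footnote{By the Dyson series, the integrand is a Borel function of $t$ and the path of $U$. Hence $T^S_tf(x)$ is measurable in $(t,x)$.}
\[
T^S_tf(x):=\IE\left[1_{\{t<\zeta\}}\IV^S_t\pa_t^{-1}f(B_t)\right].
\]

Part b) below is the Feynman-Kac formula of G\"uneysu \cite[theorem 2.11]{source}. Part a), which gives meaning to $H(V)$, is theorem 2.6 there. We prove both.

\begin{Theorem}\label{main}
Let $V=V^{(1)}-V^{(2)}$, where $V^{(1)},V^{(2)}\geq0$ are potentials with $|V^{(1)}|\in\mathsf L^1_\loc(M)$ and $|V^{(2)}|\in\mathcal K(M)$.

{\rm a)} The form $Q_V$ is densely defined, closed and semibounded, and $\dom(Q_V)=\dom(Q_{V^{(1)}})$.

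{\rm b)} For a.e.\ $x$, the process $\IV^V$ exists and is unique. For all $f\in\IH$ and $t\geq0$,
\[
\e^{-tH(V)}f(x)=\IE\left[1_{\{t<\zeta\}}\IV^V_t\pa_t^{-1}f(B_t)\right]\qquad\text{for a.e. }x\in M .
\]
\end{Theorem}

\begin{Remark}
1. The proof in \cite{source} takes part a) from \cite{kato-ineq} and the formula for smooth bounded potentials from Driver and Thalmaier \cite{DT}. It then passes to three successive limits: mollification, truncation from above and truncation from below. The last limit uses the scalar formula, which is proved separately. The smooth case is itself substantial. For instance, Boldt and G\"uneysu \cite{BG}, who also allow first order terms, treat it by an exhaustion with Dirichlet problems, parabolic regularity up to the boundary and convergence of nondensely defined forms. Must\u{a}\c{t}ea \cite{Mu} reaches potentials that are bounded from below by product formulas. Misumi \cite{Mi} constructs damped transports in the much wider framework of quasi-regular Dirichlet spaces. The argument below has one approximating sequence of potentials and does not start from the smooth case. Its only regularity theorem is Weyl's lemma.

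2. The plan is as follows. By It\^o's formula, the Laplace transform of $T^S_t$ is a left inverse of $L+S+\lambda$ on $\ID$. This determines it if $\ID$ is an operator core. We force $\ID$ to be a core by adding a potential, which we call a barrier. Both a finite piece of a Brownian path and a section in $\ID$ live in a compact set. So neither is affected by a barrier that is placed far enough out.

3. The ingredients have predecessors. It\^o's formula is combined with essential self-adjointness in \cite{complete}, where $M$ is complete. Simon \cite{Si78} and Broderix, Hundertmark and Leschke \cite[appendix B]{BHL} insert and later remove a potential that blows up at the boundary, in order to transfer the known formula from $\mathbb R^m$ to an open subset. Lemma \ref{barrier} is an easy instance of the Agmon type criteria for essential self-adjointness; see \cite{NN,MT}. Deducing a form bound from a semigroup bound is familiar from the scalar theory \cite{AS}, and step II below is the usual argument for the convergence of minimizers, as in Mosco convergence \cite{Mo}. Our contribution is to use the barrier so that these tools prove the whole theorem directly from (\ref{ito}).
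\end{Remark}

Fix $0\leq w\in\mathcal K(M)$ and put $a_t:=\int_0^tw(B_s)\,\Id s$. We call a potential $S$ \emph{admissible} if $|S|\in\mathsf L^1_\loc(M)$ and $S\geq-w$. The following estimates are standard, and versions of them occur in \cite{source}. They are proved in appendix \ref{ineq}.

\begin{Lemma}\label{paths}
{\rm a)} One has $w\in\mathsf L^1_\loc(M)$, and there is a $c>0$ with $\IE[\e^{2a_t}]\leq2\e^{2ct}$ for all $x$ and $t$.

{\rm b)} An admissible $S$ satisfies (\ref{finite}) for a.e.\ $x$. Whenever (\ref{finite}) holds, almost surely $|\IV^S_t|\leq\e^{a_t}$ for all $t<\zeta$.

{\rm c)} Let $S_n,S$ be admissible with $S_n\to S$ pointwise. Assume that on each compact set $|S_n|\leq|S|$ for large $n$. Then for a.e.\ $x$, almost surely $\IV^{S_n}_t\to\IV^S_t$ for all $t<\zeta$.
\end{Lemma}

For admissible $S$, for $f\in\IH$ and for $x$ as in (\ref{finite}), Cauchy-Schwarz gives
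\begin{equation}\label{major}
|T^S_tf(x)|\leq\IE\big[\e^{a_t}|f|(B_t)\big]\leq\sqrt2\,\e^{ct}\big(P_t|f|^2(x)\big)^{1/2}.
\end{equation}
By (\ref{mass}), the right-hand side has $\mathsf L^2$-norm at most $\sqrt2\,\e^{ct}\|f\|$. So $T^S_t$ is bounded in $\IH$, and by Minkowski's inequality so is
\[
R^S_\lambda f(x):=\int_0^\infty\e^{-\lambda t}\,T^S_tf(x)\,\Id t,\qquad\lambda>c .
\]
The majorant $\e^{a_t}|f|(B_t)$ does not depend on $S$. In the situation of lemma \ref{paths} c), dominated convergence (first in time and path, then in $x$) therefore gives
\begin{equation}\label{conv}
R^{S_n}_\lambda f\longrightarrow R^S_\lambda f\quad\text{in }\IH .
\end{equation}

We now construct the barriers.

\begin{Lemma}\label{barrier}
For every compact $K\subset M$ there is a smooth function $b\geq0$ which vanishes on $K$ and for which $L+b$ is essentially self-adjoint on $\ID$. We call such a $b$ a \emph{barrier off $K$}.
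\end{Lemma}

\begin{proof}
Take a locally finite partition of unity $(\rho_j)_{j\geq0}$ in $\mathsf C_0^\infty(M)$ with $\rho_0=1$ near $K$, and put
\[
h:=\rho_0+\sum_{j\geq1}\frac{2^{-j}\rho_j}{1+\|\Id\rho_j\|_\infty},\qquad b:=\frac{|\Id h|^2}{2h^2}.
\]
Then $h$ is smooth and positive, $h=1$ near $K$, $|\Id h|$ is bounded, and $\{h\geq\delta\}$ is compact for every $\delta>0$.

It suffices to show that a section $u\in\IH$ orthogonal to $(L+b+1)\ID$ vanishes. Such a $u$ is a weak solution of the elliptic equation $Lu=-(b+1)u$, so it is smooth by Weyl's lemma. For the compactly supported Lipschitz function $\chi:=(h-\delta)_+$, integrate
\[
0\leq|\nabla(\chi u)|^2=\mathrm{Re}\big(\nabla u,\nabla(\chi^2u)\big)+|\Id\chi|^2|u|^2
\]
by parts. Since $\frac12|\Id\chi|^2\leq\frac12|\Id h|^2=bh^2$, this gives
\[
\int(b+1)\chi^2|u|^2\leq\int bh^2|u|^2<\infty .
\]
Let $\delta\searrow0$ and cancel the finite term $\int bh^2|u|^2$. What remains is $\int h^2|u|^2\leq0$, so $u=0$.
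\end{proof}

In the presence of a barrier, It\^o's formula identifies the resolvent.

\begin{Proposition}\label{resolvent}
Let $S=S_0+b$, where $S_0\geq-w$ is a bounded potential and $b$ is a barrier. Then
\[
H(S)\geq-c\qquad\text{and}\qquad(H(S)+\lambda)^{-1}=R^S_\lambda\quad\text{for all }\lambda>c .
\]
\end{Proposition}

\begin{proof}
Let $\phi\in\ID$, $g:=(L+S+\lambda)\phi$ and $N_t:=\e^{-\lambda t}\IV^S_t\pa_t^{-1}\phi(B_t)$. The section $g$ is bounded and has compact support. Let $k$ be so large that $O_k$ contains $x$ and $\mathrm{supp}\,\phi$, and let $\tau_k$ be the minimum of $k$ and the exit time of $B$ from $O_k$. Then $\tau_k<\zeta$ and $\tau_k\nearrow\zeta$. Apply the product rule to (\ref{ito}) and (\ref{ode}). All integrands are bounded up to time $\tau_k$, so
\[
\phi(x)=\IE[N_{\tau_k}]+\IE\int_0^{\tau_k}\e^{-\lambda t}\,\IV^S_t\pa_t^{-1}g(B_t)\,\Id t .
\]
As $N_{\tau_k}=0$ unless $\tau_k=k$, lemma \ref{paths} gives $\IE|N_{\tau_k}|\leq\sqrt2\,\e^{(c-\lambda)k}\|\phi\|_\infty\to0$. By dominated convergence,
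\begin{equation}\label{left}
\phi=R^S_\lambda(L+S+\lambda)\phi .
\end{equation}

The form $Q_S$ is closed and semibounded, and $H(S)$ extends $(L+S)|_{\ID}$. By lemma \ref{barrier} and the boundedness of $S_0$, the space $\ID$ is an operator core for $H(S)$. Hence (\ref{left}) shows that the self-adjoint operator $H(S)+\lambda$ has the bounded left inverse $R^S_\lambda$. It is therefore invertible, with this inverse. As this holds for every $\lambda>c$, the spectrum of $H(S)$ lies in $[-c,\infty)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Take $w:=2|V^{(2)}|$. Then $V$ is admissible, so by lemma \ref{paths} the process $\IV^V$ exists and is unique for a.e.\ $x$. Put
\[
G_n:=\{|V^{(1)}|+|V^{(2)}|\leq n\},\qquad V_n:=1_{G_n}V,\qquad Z_n:=1_{G_n}V^{(1)}-V^{(2)} .
\]

I) \emph{The forms $Q_V$ and $Q_{Z_n}$ are closed and bounded from below by $-c/2$.}

Given $\phi\in\ID$, apply proposition \ref{resolvent} with $S_0=-\min(w,n)$ and a barrier off $\mathrm{supp}\,\phi$. This yields
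\[
\int\min(w,n)|\phi|^2\leq Q_0(\phi)+c\|\phi\|^2 .
\]
The inequality extends to $\dom(Q_0)$ by density. Letting $n\to\infty$, we get
\[
\int(V^{(2)}\psi,\psi)\leq\frac12Q_0(\psi)+\frac c2\|\psi\|^2\qquad\text{for }\psi\in\dom(Q_0).
\]
The claim now follows from the KLMN theorem. The domains are $\dom(Q_{Z_n})=\dom(Q_0)$ and $\dom(Q_V)=\dom(Q_{V^{(1)}})\supset\ID$. This proves a).

\medskip
II) \emph{One has $R^V_\lambda=(H(V)+\lambda)^{-1}$ for $\lambda>c$.}

Fix $f\in\IH$ and write
\[
J_S(\psi):=Q_S(\psi)+\lambda\|\psi\|^2-2\,\mathrm{Re}\langle f,\psi\rangle .
\]
The unique minimizer of $J_V$ is $v:=(H(V)+\lambda)^{-1}f$. Since $V_n$ is bounded and $\ID$ is dense in $\dom(Q_0)$, there are $\phi_n\in\ID$ with $J_{V_n}(\phi_n)\leq J_{V_n}(v)+1/n$. \emph{After} this choice, take a barrier $b_n$ off $\overline{O_n}\cup\mathrm{supp}\,\phi_n$ and put $S_n:=V_n+b_n$.

By proposition \ref{resolvent}, $u_n:=R^{S_n}_\lambda f$ minimizes $J_{S_n}$. By (\ref{conv}), $u_n\to u:=R^V_\lambda f$ in $\IH$. For $n\geq k$ we have $Z_k\leq S_n$, and thus
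\[
J_{Z_k}(u_n)\leq J_{S_n}(u_n)\leq J_{S_n}(\phi_n)=J_{V_n}(\phi_n)\leq J_{V_n}(v)+\frac1n .
\]
The right-hand side tends to $J_V(v)$, because $(Vv,v)$ is integrable. The closed form $Q_{Z_k}$ is lower semicontinuous on $\IH$, so $J_{Z_k}(u)\leq J_V(v)$. Monotone convergence as $k\to\infty$ gives $J_V(u)\leq J_V(v)$. Hence $u=v$.

\medskip
III) \emph{One has $T^V_t=\e^{-tH(V)}$ for $t\geq0$.}

Let $f,g\in\ID$. The function $t\mapsto\langle T^V_tf,g\rangle$ is $O(\e^{ct})$. It is right-continuous, since its integrand is right-continuous in $t$ and bounded by $\e^{a_r}\|f\|_\infty|g|(x)$ for $t\leq r$. By II), it has the same Laplace transform on $(c,\infty)$ as the continuous function $t\mapsto\langle\e^{-tH(V)}f,g\rangle$. So the two functions agree for all $t\geq0$. Both operators are bounded and $\ID$ is dense in $\IH$, which proves b).
\end{proof}

The proof of theorem \ref{main} is complete. As a supplement, we derive the two smoothing results of \cite{source}, theorems 2.16 b) and 2.21. The completeness and curvature hypotheses of the latter are not needed.

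\begin{Theorem}\label{smooth}
In the situation of theorem \ref{main}, suppose that $C_t:=\sup_{x,y}p_t(x,y)$ is finite for every $t>0$. Let $f\in\IH$ and $t>0$, and let $c$ belong to $w=2|V^{(2)}|$.

{\rm a)} For $2\leq q\leq\infty$ one has $\|\e^{-tH(V)}f\|_q\leq\sqrt2\,\e^{ct}C_t^{1/2-1/q}\|f\|$.

{\rm b)} If $|V^{(1)}|\in\mathcal K_\loc(M)$, then $T^V_tf$ is defined at every point, and it is bounded and continuous.
\end{Theorem}

\begin{Remark}
Continuity without curvature assumptions is known; see \cite{book}. As in \cite{CZ,source}, we replace a short initial piece of the evolution by a free one. Here we pair with a test section first. This makes the free evolution scalar, and (\ref{ito}) takes the place of the exit time estimates.
\end{Remark}

\begin{proof}[Proof of theorem \ref{smooth}]
a) The cases $q=2$ and $q=\infty$ follow from (\ref{major}), and the others from H\"older's inequality.

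b) Lemma \ref{paths} a), applied to $1_{O_n}|V|$, shows that (\ref{finite}) holds for every $x$. Hence so does (\ref{major}). Since $C_t$ is nonincreasing, the sections $g_s:=T^V_{t-s}f$ with $0\leq s\leq t/2$ are bounded by a single constant $C$.

The matrix $X_t:=U_0^{-1}\IV^V_tU_0$ solves $\dot X_t=-X_tU_t^{-1}V(B_t)U_t$. By uniqueness, $X_t=X_s\,(X_{t-s}\circ\theta_s)$, where $\theta_s$ shifts the path of $U$. As $\IV^V_t\pa_t^{-1}=U_0X_tU_t^{-1}$, the Markov property of $U$ gives $T^V_tf=T^V_sg_s$ at every point.

Fix $\phi\in\ID$ with support $K$, and put $Y_r:=\pa_r^{-1}\phi(B_r)$. Then
\begin{equation}\label{diff}
(T^V_tf,\phi)(x)-P_s\big[(g_s,\phi)\big](x)=\IE\Big[\big(\pa_s^{-1}g_s(B_s),\,(\IV^V_s)^*Y_0-Y_s\big)\Big].
\end{equation}
Let $\epsilon_s:=\sup_{r\leq s}|Y_r-Y_0|$ and $\kappa_s:=\int_0^s(1_K|V|)(B_r)\,\Id r$. As $s\searrow0$, both $\IE[\epsilon_s^2]$ and $\IE[\kappa_s]$ tend to $0$ uniformly in $x$. For the first, use Doob's inequality in (\ref{ito}), whose integrands are bounded. For the second, use the Kato condition.

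Let $s<\zeta$. We always have $|\IV^V_s-\mathbf 1|\leq2\e^{a_s}$. If $B$ visits $M\setminus K$ during $[0,s]$, then $|Y_0|\leq\epsilon_s$. If it does not, then (\ref{ode}) gives $|\IV^V_s-\mathbf 1|\leq\e^{a_s}\min(2,\kappa_s)\leq2\e^{a_s}\sqrt{\kappa_s}$. In both cases,
\[
|(\IV^V_s)^*Y_0-Y_s|\leq|\IV^V_s-\mathbf 1|\,|Y_0|+\epsilon_s\leq3\e^{a_s}\big(\epsilon_s+\|\phi\|_\infty\sqrt{\kappa_s}\big).
\]
By $|g_s|\leq C$, Cauchy-Schwarz and lemma \ref{paths} a), the difference (\ref{diff}) tends to $0$ uniformly in $x$. For $s>0$ the function $P_s[(g_s,\phi)]$ is continuous, because $(g_s,\phi)$ is bounded with compact support. Thus $(T^V_tf,\phi)$ is continuous for every $\phi\in\ID$, and so $T^V_tf$ is continuous.
\end{proof}

\appendix

\section{Proof of lemma \ref{paths}}\label{ineq}

a) Choose $t_0>0$ with $\sup_x\IE[a_{t_0}]\leq1/4$. For fixed $x$, the function $w$ is integrable against the positive continuous weight $\int_{t_0/2}^{t_0}p_s(x,\cdot)\,\Id s$, so it is locally integrable. The rest is Khas'minskii's argument. Conditioning successively at the times $s_{k-1},\dots,s_1$ gives
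\[
\frac{\IE[a_{t_0}^k]}{k!}=\IE\int_{0<s_1<\dots<s_k<t_0}w(B_{s_1})\cdots w(B_{s_k})\,\Id s_1\cdots\Id s_k\leq4^{-k}.
\]
Hence $\IE[\e^{2a_{t_0}}]\leq2$ for all $x$. The Markov property at the multiples of $t_0$ yields $\IE[\e^{2a_t}]\leq2^{1+t/t_0}$.

\medskip
b) By (\ref{mass}), for every $n$,
\[
\int_M\IE\left[\int_0^n(1_{O_n}|S|)(B_s)\,\Id s\right]\Id x\leq n\int_{O_n}|S|<\infty .
\]
For $t<\zeta$ the compact set $B_{[0,t]}$ lies in some $O_n$ with $n\geq t$. This proves (\ref{finite}) for a.e.\ $x$.

Write $\widetilde S_t:=\pa_t^{-1}S(B_t)\pa_t$. For $\xi\in E_x$, the vector $\eta_t:=(\IV^S_t)^*\xi$ solves $\dot\eta_t=-\widetilde S_t\eta_t$. Hence $\frac{\Id}{\Id t}|\eta_t|^2\leq2w(B_t)|\eta_t|^2$, and Gronwall's inequality gives $|\eta_t|\leq\e^{a_t}|\xi|$.

\medskip
c) The difference $D:=\IV^{S_n}-\IV^S$ solves $\dot D=-D\widetilde S-\IV^{S_n}(\widetilde S_n-\widetilde S)$ with $D_0=0$. By b) and Gronwall's inequality,
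\[
|D_t|\leq\exp\left(a_t+\int_0^t|S|(B_s)\,\Id s\right)\int_0^t|S_n-S|(B_s)\,\Id s .
\]
On the compact set $B_{[0,t]}$ we have $|S_n-S|\leq2|S|$ for large $n$. So the last integral tends to $0$ by (\ref{finite}) and dominated convergence. \qed

\section{Facts about forms and operators}\label{hilbert}

The following can be found in \cite[chapters V and VI]{Ka} and \cite[chapter X]{RS}.

\medskip
a) A nonnegative symmetric operator $A$ is essentially self-adjoint if $A+1$ has dense range. Essential self-adjointness is stable under bounded symmetric perturbations. A self-adjoint operator with a bounded left inverse is injective with closed range, and hence invertible.

\medskip
b) The sum of two nonnegative closed forms is closed on the intersection of their domains. In particular, $Q_S$ is closed for every potential $S\geq0$. If $Q\geq0$ is closed and $r$ is a symmetric form with $|r(\psi)|\leq\frac12Q(\psi)+C\|\psi\|^2$ on $\dom(Q)$, then $Q+r$ is closed on $\dom(Q)$ and bounded from below by $-C$. This is the KLMN theorem.

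\medskip
c) Let $Q$ be the form of a self-adjoint operator $H\geq-c$, extended by $+\infty$. By the spectral theorem $Q(\psi)=\sup_n\langle\min(H,n)\psi,\psi\rangle$, so $Q$ is lower semicontinuous. For $\lambda>c$, the functional $J(\psi):=Q(\psi)+\lambda\|\psi\|^2-2\,\mathrm{Re}\langle f,\psi\rangle$ has the unique minimizer $v=(H+\lambda)^{-1}f$, because
\[
J(\psi)-J(v)=Q(\psi-v)+\lambda\|\psi-v\|^2\geq(\lambda-c)\|\psi-v\|^2 .
\]

\end{document}
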